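\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
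\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[From the Lieb--Liniger gas to the focusing cubic NLS]{Gibbs measures for the 1D focusing cubic NLS from the attractive Lieb--Liniger gas: optimal rate and time-dependent correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Gibbs measure of the focusing cubic nonlinear Schr\"odinger equation on the circle from the Bose gas with an attractive delta interaction, with no regularisation in the quantum model. More generally, the interaction can be any even finite signed measure. For every cut-off of bounded variation in the particle number, the correlation functions converge in trace norm at the rate $\tau^{-1/2}$, where $\tau$ is the temperature, and this rate is optimal. The upper bound also holds in the canonical ensemble. It depends on the interaction only through its total variation, so the range of the potential may shrink arbitrarily fast. For the same interactions, we prove that all time-dependent correlation functions converge. The estimates rest on a perturbative expansion in which the chemical potential is shifted by an amount proportional to the order of the term.
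\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Let $\T=\R/\Z$ and $\mfh=L^2(\T;\C)$. Fix $\kappa>0$ and let $h=-\Delta+\kappa$. We study the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t\varphi=h\varphi+(w*|\varphi|^2)\varphi .
\end{equation}
Its Hamiltonian is $\langle\varphi,h\varphi\rangle+\mcW$, and it conserves the mass $\mcN$, where
\[
\mcW=\frac12\int w(dy)\int dx\,|\varphi(x)|^2|\varphi(x+y)|^2,\qquad \mcN=\|\varphi\|_{\mfh}^2 .
\]

\begin{assumption}[The interaction potential]\label{A_w}
The interaction $w$ is a real, even Borel measure on $\T$ of total variation at most $B$. Here $B<\infty$ is fixed and arbitrary.
\end{assumption}

The main example is $w=-\delta$, for which \eqref{NLS} is the focusing cubic NLS. By the arguments of \cite{Bou93}, equation \eqref{NLS} has a global flow $S_t$ on $\mfh$; see Lemma \ref{flow}. The Hamiltonian need not be bounded below. To obtain a Gibbs measure, one therefore fixes or truncates the mass \cite{Bou94,LRS}.

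\begin{assumption}[The cut-off]\label{A_f}
The function $f:[0,\infty)\to[0,1]$ is Borel and Riemann integrable, vanishes outside some interval $[0,K]$, and satisfies $\int f>0$.
\end{assumption}

For $\tau\geq1$, put
\[
d_\tau(f)=\int_0^\infty dr\,\bigl|f(\lfloor\tau r\rfloor/\tau)-f(r)\bigr| .
\]
Since $f$ is continuous almost everywhere, $d_\tau(f)\to0$ as $\tau\to\infty$. If $f$ has bounded variation, as $\one_{[0,K]}$ does, then $d_\tau(f)\leq \operatorname{Var}(f)/\tau$.

Rout and Sohinger \cite{RS} obtained the truncated Gibbs measure, and its time-dependent correlations, from quantum systems with bounded interactions. To reach $w\in L^1$ or $w=-\delta$, they replace $w$ in the quantum system by a bounded potential $w^{\eps_\tau}$, where $\eps_\tau\to0$ comes from a diagonal argument. Our aim is to treat the quantum system with the interaction $w$ itself, and to find the size of the error in the time-independent problem.

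\subsection{The Classical Problem}
The operator $h$ has eigenfunctions $u_k=e^{2\pi ikx}$ and eigenvalues $\lambda_k=4\pi^2k^2+\kappa$, for $k\in\Z$. Let $\mu$ be the law of the free field $\varphi=\sum_k\lambda_k^{-1/2}\omega_ku_k$, where the $\omega_k$ are independent standard complex Gaussians. This field is almost surely continuous.

Write $\varphi_\perp=\varphi-\hat\varphi(0)$ and $\mcN_\perp=\|\varphi_\perp\|_\mfh^2$, and let $\theta$ be the argument of $\hat\varphi(0)$. For $r\in\R$, define a finite measure $\mu_r$ on $\{\mcN=r\}$ by
\begin{equation}\label{mu_r}
\int X\,d\mu_r=\kappa\,\E_\mu\Bigl[\one_{\{\mcN_\perp<r\}}\,e^{-\kappa(r-\mcN_\perp)}\,X\bigl(e^{i\theta}\sqrt{r-\mcN_\perp}+\varphi_\perp\bigr)\Bigr].
\end{equation}
The variable $|\hat\varphi(0)|^2$ is exponential with rate $\kappa$ and independent of $(\theta,\varphi_\perp)$. Hence $\mu=\int_0^\infty\mu_r\,dr$. The measure $\mu_r$ is nonzero exactly when $r>0$.

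Let $\mfh^{(p)}$ be the symmetric subspace of $\mfh^{\otimes p}$, with $\mfh^{(0)}=\C$. For a bounded operator $\xi$ on $\mfh^{(p)}$, put $\Theta(\xi)=\langle\varphi^{\otimes p},\xi\varphi^{\otimes p}\rangle$. The \emph{truncated} partition function and state, and those at \emph{fixed mass} $r>0$, are
\begin{align*}
z&=\int e^{-\mcW}f(\mcN)\,d\mu, & \rho(X)&=\frac1z\int Xe^{-\mcW}f(\mcN)\,d\mu,\\
z(r)&=\int e^{-\mcW}d\mu_r, & \rho^r(X)&=\frac1{z(r)}\int Xe^{-\mcW}d\mu_r .
\end{align*}
They are well defined by Lemma \ref{exp}. The $p$-particle correlation functions are the trace class operators on $\mfh^{(p)}$ determined by $\Tr(\xi\gamma_p)=\rho(\Theta(\xi))$ and $\Tr(\xi\gamma_p^r)=\rho^r(\Theta(\xi))$. We also use the unnormalised version
\[
\Gamma_p(r)=\int|\varphi^{\otimes p}\rangle\langle\varphi^{\otimes p}|\,e^{-\mcW}d\mu_r,\qquad r\geq0 .
\]
Thus $\Gamma_0(r)=z(r)$ and $\Gamma_p(r)=z(r)\gamma_p^r$ for $r>0$.

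\subsection{The Quantum Problem}
Let $\tau\geq1$. On the Fock space $\bigoplus_{n\geq0}\mfh^{(n)}$, let $\varphi_\tau$ and $\varphi_\tau^*$ be the annihilation and creation operators, scaled so that $[\varphi_\tau(x),\varphi_\tau^*(y)]=\tau^{-1}\delta(x-y)$. On the sector $\mfh^{(n)}$ we set $\mcN_\tau=n/\tau$ and
\[
H_{\tau,0}=\frac1\tau\sum_{i=1}^nh_i,\qquad
\mcW_\tau=\frac1{\tau^2}\sum_{i<j}w(x_i-x_j),\qquad
H_\tau=H_{\tau,0}+\mcW_\tau .
\]
The last sum is a sum of quadratic forms on $H^1(\T^n)\cap\mfh^{(n)}$; see Lemma \ref{form}. For $w=-\delta$, it is the attractive Lieb--Liniger Hamiltonian, up to scaling and a constant.

The lift $\Theta_\tau(\xi)$ is obtained from $\Theta(\xi)$ by substituting $\varphi_\tau^*,\varphi_\tau$ for $\overline\varphi,\varphi$ in normal order. On $\mfh^{(n)}$,
\begin{equation}\label{lift}
\Theta_\tau(\xi)=\frac{p!}{\tau^p}\sum_{J\subset\{1,\dots,n\},\,|J|=p}\xi_J,\qquad \|\Theta_\tau(\xi)\|\leq\Bigl(\frac n\tau\Bigr)^p\|\xi\| .
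\end{equation}
Here $\xi$ is extended by zero to $\mfh^{\otimes p}$, and $\xi_J$ acts on the variables in $J$.

Let $\Tr_n$ be the trace over $\mfh^{(n)}$ and let $Z_{\tau,0}=\Tr e^{-H_{\tau,0}}$, with the trace over Fock space. The \emph{truncated} and the \emph{canonical} ensembles are given by
\begin{align*}
\mcZ_\tau&=\frac{\Tr(e^{-H_\tau}f(\mcN_\tau))}{Z_{\tau,0}}, &
\rho_\tau(A)&=\frac{\Tr(Ae^{-H_\tau}f(\mcN_\tau))}{\Tr(e^{-H_\tau}f(\mcN_\tau))},\\
\mcZ_\tau(n)&=\frac{\tau\Tr_ne^{-H_\tau}}{Z_{\tau,0}}, &
\rho_\tau^n(A)&=\frac{\Tr_n(Ae^{-H_\tau})}{\Tr_ne^{-H_\tau}} .
\end{align*}
Whenever $\rho_\tau$ appears, we assume that $f(n/\tau)>0$ for some $n$. This holds for large $\tau$. Define $\gamma_{\tau,p}$ and $\gamma_{\tau,p}^n$ by $\Tr(\xi\gamma_{\tau,p})=\rho_\tau(\Theta_\tau(\xi))$ and $\Tr(\xi\gamma^n_{\tau,p})=\rho^n_\tau(\Theta_\tau(\xi))$. Finally, put $\Gamma_{\tau,p}(n)=\mcZ_\tau(n)\gamma_{\tau,p}^n$.

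\subsection{Statement of the results}

\subsubsection{The time-independent problem}
We write $\|\cdot\|_{\mfS^1}$ for the trace norm.

\begin{theorem}[Optimal rate in the truncated ensemble]\label{T_trunc}
Let $f$ satisfy Assumption \ref{A_f} and let $p\geq1$. There are constants $C,c,\tau_0>0$, depending only on $\kappa,B,f,p$, such that for every $w$ satisfying Assumption \ref{A_w},
\begin{align}
|\mcZ_\tau-z|+\|\gamma_{\tau,p}-\gamma_p\|_{\mfS^1}&\leq C\bigl(\tau^{-1/2}+d_\tau(f)\bigr) &&\text{for }\tau\geq1,\label{upper}\\
\|\gamma_{\tau,p}-\gamma_p\|_{\mfS^1}&\geq c\,\tau^{-1/2} &&\text{for }\tau\geq\tau_0 .\label{lower}
\end{align}
In particular, if $f$ has bounded variation, then $\|\gamma_{\tau,p}-\gamma_p\|_{\mfS^1}$ is of exact order $\tau^{-1/2}$.
\end{theorem}

The upper bound follows from an estimate in each sector of Fock space.

\begin{theorem}[The canonical ensemble]\label{T_can}
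Let $K>0$ and $p\geq0$. There is $C=C(\kappa,B,K,p)$ such that, for every $w$ satisfying Assumption \ref{A_w} and all $\tau\geq1$, $0\leq n\leq K\tau$ and $0\leq r\leq K$,
\begin{equation}\label{can}
\|\Gamma_{\tau,p}(n)-\Gamma_p(r)\|_{\mfS^1}\leq C\Bigl(\tau^{-1/2}+\Bigl|\frac n\tau-r\Bigr|\Bigr).
\end{equation}
For $r>0$, the same bound holds for $\gamma^n_{\tau,p}-\gamma^r_p$, with $C$ depending also on $r$.
\end{theorem}

Next, let $U\in L^1(\R)$ be real, even and supported in $[-\frac12,\frac12]$, with $\int U=-1$. For $0<\eps\leq1$, put $w^\eps(x)=\eps^{-1}U(x/\eps)$ on $\T\equiv[-\frac12,\frac12)$. A superscript $\eps$ marks objects defined with $w^\eps$.

\begin{corollary}[Potentials of arbitrarily short range]\label{C_eps}
Let $f$ have bounded variation, and let $z$ and $\gamma_p$ correspond to $w=-\delta$. For all $\tau\geq1$ and $0<\eps\leq1$,
\[
|\mcZ^\eps_\tau-z|+\|\gamma^\eps_{\tau,p}-\gamma_p\|_{\mfS^1}\leq C(\kappa,U,f,p)\,\bigl(\tau^{-1/2}+\eps\bigr).
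\]
\end{corollary}

\subsubsection{The time-dependent problem}
The time evolutions are $\Psi^tX=X\circ S_t$ and $\Psi^t_\tau A=e^{it\tau H_\tau}Ae^{-it\tau H_\tau}$.

\begin{theorem}[Time-dependent correlation functions]\label{T_dyn}
Let $w$ and $(w_\tau)_{\tau\geq1}$ satisfy Assumption \ref{A_w}, with $\hat w_\tau(k)\to\hat w(k)$ as $\tau\to\infty$ for each $k$. Define the quantum objects with $w_\tau$ and the classical objects with $w$. Let $f$ satisfy Assumption \ref{A_f}. For all $m\geq1$, $t_i\in\R$ and bounded operators $\xi^i$ on $\mfh^{(p_i)}$,
\[
\lim_{\tau\to\infty}\rho_\tau\bigl(\Psi_\tau^{t_1}\Theta_\tau(\xi^1)\cdots\Psi_\tau^{t_m}\Theta_\tau(\xi^m)\bigr)
=\rho\bigl(\Psi^{t_1}\Theta(\xi^1)\cdots\Psi^{t_m}\Theta(\xi^m)\bigr).
\]
If $n_\tau/\tau\to r>0$, the same holds with $\rho_\tau^{n_\tau}$ and $\rho^r$ in place of $\rho_\tau$ and $\rho$.
\end{theorem}

\begin{remark}
\leavevmode
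\begin{enumerate}
\item In Theorem \ref{T_dyn} one can take $w_\tau=w=\pm\delta$. One can also take $w=-\delta$ and $w_\tau=w^{\eps_\tau}$ for \emph{any} $\eps_\tau\to0$.
\item The results above imply the six convergence theorems of \cite{RS}, with every sequence $\eps_\tau\to0$ allowed. For $w\in L^1$, this also uses Lemma \ref{cont}(ii).
\item We prove no rate in Theorem \ref{T_dyn}. The lower bound \eqref{lower} concerns the correlation functions and not the partition function. We consider only two-body interactions on $\T$.
\end{enumerate}
\end{remark}

\subsection{Previously known results}
The focusing Gibbs measure on $\T$ was constructed by Lebowitz, Rose and Speer \cite{LRS} and by Bourgain \cite{Bou94}, who proved its invariance. For measures conditioned on the mass, see \cite{OQ}.

The first derivation from quantum Gibbs states is due to Lewin, Nam and Rougerie \cite{LNR15}. Their variational argument covers repulsive interactions in one dimension, including $w=\delta$. Fr\"ohlich, Knowles, Schlein and Sohinger introduced the perturbative method in \cite{FKSS17}. For repulsive interactions in two and three dimensions, see \cite{FKSS22,LNR21}.

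The focusing case was first treated in \cite{RS}, with a smooth cut-off and without a rate. That method was extended to three-body interactions in \cite{RS2}. L\"u, Nam and Zhu \cite{LNZ} reached the optimal mass for the quintic measure, starting from a regularised interaction whose range is explicitly tied to $\tau$. Farhat and Rout \cite{FR} allowed a sharp cut-off in the quantum model, and note that their method also applies to the cubic and the time-dependent problems. Sharp cut-offs are therefore already known for bounded interactions. The local interaction is reached in \cite{FR} along an unspecified sequence of bounded potentials.

Dinh and Rougerie \cite{DR} proved convergence of the canonical ensemble, without a rate, in a trap $|x|^s$ with $s>6$ or on an interval with Dirichlet conditions ($s=\infty$). They require the attractive part of $w$ to lie in $L^q$ with $q>s/(s-2)$, which excludes $-\delta$. They raise the problem of relaxing this condition. They also ask whether one can treat focusing potentials $n^\beta w(n^\beta x)$ with $\beta>1$. On the torus, Theorem \ref{T_can} allows all finite measures and, together with Lemma \ref{cont}(ii), all $\beta>0$.

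Time-dependent correlations were derived in \cite{FKSS19} for the defocusing cubic NLS. There too, the local equation is reached by a diagonal argument. Nam, Zhu and Zhu \cite{NZZ} treated regular repulsive potentials in two and three dimensions. The classical KMS condition is derived in \cite{AFPR}. The mean-field dynamics with an exact delta interaction is studied in \cite{AB,Ros} for data of finite energy, and such data form a null set for the Gibbs measure.

To our knowledge, the convergence for the exact attractive delta interaction and the optimal rate are new. Theorem \ref{T_dyn} appears to be new for the exact delta interaction of either sign.

\subsection{Main ideas of the proofs}
We expand in powers of the interaction and apply Wick's theorem, following \cite{FKSS17}. As in \cite{FKSS19,RS}, the constraint on the particle number is traded for a shift $\zeta$ of the chemical potential. We do this by Fourier inversion, as in the classical Darwin--Fowler method.

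The new step is to take $\re\zeta\approx m$ in the term of order $m$. Since the mass is at most $K$, this costs only $e^{Km}$. In return, the propagators become small. We split each graph into two families of cycles and paths, and bound the term of order $m$ by $C^m m^{-m/4}$. This bound is in trace norm and uses only the total variation of $w$. Replacing one quantum propagator by a classical one costs $\tau^{-1/2}$, which gives the rate.

The Schwinger--Dyson expansion used in \cite{FKSS19,RS} needs a bounded potential. For the time-dependent problem we compare generators instead. This strategy is used in \cite{NZZ}, as is the idea of placing a square root of the Gibbs state on each side of an observable and controlling the error by a double commutator; see also \cite[Theorem 7.2]{LNR21}.

Our argument differs from \cite{NZZ} in two respects. First, the quantum generator applied to an observable is only a quadratic form here. We control it with $3/8$ of a derivative in each of two variables. Second, we construct approximate polynomial solutions of the classical transport equation, and so need no uniqueness theorem for the Liouville equation. The construction uses the invariant Galerkin measures of \cite{Bou94} and exponential integrability of the derivative of the vector field, in the spirit of Cruzeiro \cite{Cru}.

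\subsection{Organisation of the paper}
Section \ref{S2} collects auxiliary results. Section \ref{S3} proves Theorem \ref{T_can}. Section \ref{S4} proves Theorem \ref{T_trunc} and Corollary \ref{C_eps}, and Section \ref{S5} proves Theorem \ref{T_dyn}. Two lemmas on the classical problem are proved in Appendix \ref{App}.

\section{Notation and auxiliary results}\label{S2}

\subsection{Notation}
Constants $C,c>0$ may depend on $\kappa,B,K,p$. In Section \ref{S4} they may also depend on $f$, and in Section \ref{S5} on $r$ and on the fixed observables and times. They never depend on $\tau$ or $n$, on the order of the expansion, or on $w$ except through $B$.

We write $\|\cdot\|$ for Hilbert space and operator norms, and $\mfS^q$ for the Schatten classes. The projection onto $\mfh_L=\operatorname{span}\{u_k:|k|\leq L\}$ is $\Pi_L$, and $\Pi_\infty=1$. A subscript $\#$ means that a statement holds both with and without the subscript $\tau$. For $t\in\R$, we denote by $[t]$ the element of $(0,1]$ congruent to $t$ modulo $1$.

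\subsection{Auxiliary results}
\subsubsection*{The classical measure and flow}
The next two lemmas are variants of results of Bourgain \cite{Bou93,Bou94}. We prove them in Appendix \ref{App}.

\begin{lemma}\label{exp}
For every $a>0$,
\[
\sup_{L\leq\infty}\ \sup_{r\leq K}\int e^{a\|\Pi_L\varphi\|_{L^\infty}^2}\,d\mu_r<\infty .
\]
\end{lemma}

Put $b(\varphi)=-ih\varphi-i(w*|\varphi|^2)\varphi$, and let $S^L_t$ be the flow of $\dot v=\Pi_Lb(v)$ on $\mfh_L$. This is a smooth Hamiltonian flow. It conserves the mass, so it is global.

\begin{lemma}\label{flow}
For $\varphi\in\mfh$, equation \eqref{NLS} has a unique solution $S_t\varphi$ in $C(\R;\mfh)\cap L^4_{\mathrm{loc}}(\R\times\T)$ with initial datum $\varphi$. It conserves the mass, and $S_t^L\Pi_L\varphi\to S_t\varphi$ in $\mfh$ as $L\to\infty$, for each $t$.
\end{lemma}

On $\{\mcN\leq K\}$ we have
\begin{equation}\label{Wbound}
|\mcW|\leq BK\|\varphi\|_{L^\infty}^2 .
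\end{equation}
Hence $e^{|\mcW|}$ is bounded in $L^q(\mu_r)$ for each $q<\infty$, uniformly in $w$ and $r\leq K$. By \eqref{Wbound}, $z$ and $z(r)$ (for $r>0$) also have positive lower bounds that are uniform in $w$.

\begin{lemma}\label{cont}
\leavevmode
\begin{itemize}
\item[(i)] Let $X$ be a continuous function on $C(\T)$. Suppose that on each bounded subset of $\mfh$ it is bounded by a polynomial in $\|\varphi\|_{L^\infty}$. Then $r\mapsto\int X\,d\mu_r$ is continuous on $\R$.
\item[(ii)] Let $w_N,w$ satisfy Assumption \ref{A_w}, with $\hat w_N\to\hat w$ pointwise. Then the operators $\Gamma_p(r)$ for $w_N$ converge in trace norm to that for $w$.
\end{itemize}
\end{lemma}

\begin{proof}
The law of $\mcN_\perp$ has no atoms, so (i) follows by dominated convergence in \eqref{mu_r}. For (ii), the formula $\mcW=\frac12\sum_k\hat w(k)\bigl|\widehat{|\varphi|^2}(k)\bigr|^2$ shows that the interactions converge for each $\varphi\in L^4$. Now use \eqref{Wbound}, Lemma \ref{exp} and dominated convergence.
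\end{proof}

\subsubsection*{The quantum Hamiltonian}
\begin{lemma}\label{form}
For $n\leq K\tau$, we have $\pm\mcW_\tau\leq\frac14H_{\tau,0}+C$ as forms on $\mfh^{(n)}$. Moreover,
\begin{equation}\label{half}
\Tr e^{-H_{\tau,0}/2}\leq e^{C\sqrt\tau}Z_{\tau,0}.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$ and $g\in H^1(\T)$, we have $\|g\|_{L^\infty}^2\leq\eta\|g'\|^2+(1+\eta^{-1})\|g\|^2$. Applying this in $x_i$ gives $\pm w(x_i-x_j)\leq B(\eta h_i+1+\eta^{-1})$. Sum over the pairs and take $\eta$ small. For \eqref{half}, note that $Z_{\tau,0}=\prod_k(1-e^{-\lambda_k/\tau})^{-1}$. The ratio of the two traces is therefore $\prod_k(1+e^{-\lambda_k/2\tau})\leq e^{C\sqrt\tau}$.
\end{proof}

Since $K$ is arbitrary, $H_\tau$ is self-adjoint and bounded below in each sector, with form domain $H^1(\T^n)\cap\mfh^{(n)}$. Its semigroup in that sector is trace class.

\subsubsection*{Wick's theorem}
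For $\re\zeta\geq0$ and $0<t\leq1$, define propagators $G^\zeta_\#(t,x)=\sum_k\hat G^\zeta_\#(t,k)u_k(x)$ by
\[
\hat G_\tau^\zeta(t,k)=\frac{e^{-t(\lambda_k+\zeta)/\tau}}{\tau(1-e^{-(\lambda_k+\zeta)/\tau})},\qquad
\hat G^\zeta(t,k)=\frac1{\lambda_k+\zeta}.
\]
With $H^\zeta=H_{\tau,0}+\zeta\mcN_\tau$, we also put
\[
\chi_\tau(\zeta)=\frac{\Tr e^{-H^\zeta}}{Z_{\tau,0}}=\prod_k\frac{1-e^{-\lambda_k/\tau}}{1-e^{-(\lambda_k+\zeta)/\tau}},\qquad
\chi(\zeta)=\int e^{-\zeta\mcN}d\mu=\prod_k\frac{\lambda_k}{\lambda_k+\zeta}.
\]
We use the quantum Wick theorem in the following standard form; see \cite[Section 2 and Appendix B]{FKSS17}.

\begin{proposition}\label{Wick}
Let $\zeta\geq0$ and $1\geq t_1\geq\dots\geq t_N>0$. Let each $A_i$ be of the form $\varphi_\tau(u_k)$ or $\varphi^*_\tau(u_k)$. At equal times, suppose that creation operators precede annihilation operators. Then
\[
\frac{\Tr\bigl(e^{-(1-t_1)H^\zeta}A_1e^{-(t_1-t_2)H^\zeta}\cdots A_Ne^{-t_NH^\zeta}\bigr)}{\Tr e^{-H^\zeta}}
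\]
is a sum of products, indexed by the bijections from the creation to the annihilation operators. A pair consisting of $\varphi_\tau^*(u_k)$ at time $s$ and $\varphi_\tau(u_l)$ at time $t$ contributes the factor $\delta_{kl}\hat G^\zeta_\tau([t-s],k)$.
\end{proposition}

For $\zeta\geq0$, the measure $\chi(\zeta)^{-1}e^{-\zeta\mcN}\mu$ is Gaussian with covariance $(h+\zeta)^{-1}$. Its moments obey the same rule, with $G^\zeta$ in place of $G^\zeta_\tau$.

\section{The time-independent problem at fixed particle number. Proof of Theorem \ref{T_can}}\label{S3}

Fix $p\geq0$. Until the last step of Section \ref{S3end}, we assume that $w$ is a trigonometric polynomial satisfying Assumption \ref{A_w}.

\subsection{Duhamel expansion}
Define trace class operators $a_{\tau,m}(n)$ and $a_m(r)$ on $\mfh^{(p)}$ by
\begin{multline*}
\Tr\bigl(\xi a_{\tau,m}(n)\bigr)=\frac{(-1)^m\tau}{Z_{\tau,0}}\int_{1>t_1>\dots>t_m>0}dt\,
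\Tr_n\Bigl(\Theta_\tau(\xi)e^{-(1-t_1)H_{\tau,0}}\mcW_\tau\\
\times e^{-(t_1-t_2)H_{\tau,0}}\cdots\mcW_\tau e^{-t_mH_{\tau,0}}\Bigr)
\end{multline*}
and
\[
a_m(r)=\frac{(-1)^m}{m!}\int|\varphi^{\otimes p}\rangle\langle\varphi^{\otimes p}|\,\mcW^m\,d\mu_r .
\]
By \eqref{lift} and H\"older's inequality for Schatten norms,
\begin{equation}\label{crude}
\|a_{\tau,m}(n)\|_{\mfS^1}\leq\tau(n/\tau)^{p+2m}\|w\|_{L^\infty}^m/m! .
\end{equation}
We use \eqref{crude} only to know that certain series converge. Duhamel's formula and Lemma \ref{exp} give
\begin{equation}\label{series}
\Gamma_{\tau,p}(n)=\sum_{m\geq0}a_{\tau,m}(n),\qquad\Gamma_p(r)=\sum_{m\geq0}a_m(r).
\end{equation}
We first dispose of the quantum terms of very high order.

\begin{lemma}\label{tail}
For $n\leq K\tau$ and all $m$, we have $\|a_{\tau,m}(n)\|_{\mfS^1}\leq C\tau e^{C\sqrt\tau}2^{-m}$.
\end{lemma}

\begin{proof}
Let $g\in\C$ with $|g|=2$. On $\mfh^{(n)}$, put $A=H_{\tau,0}+(\re g)\mcW_\tau$ and $A'=(\im g)\mcW_\tau$. By H\"older's inequality, $\|(e^{-A/N}e^{-iA'/N})^N\|_{\mfS^1}\leq\Tr_ne^{-A}$. The trace norm is lower semicontinuous under strong limits. The Trotter formula and Lemma \ref{form} therefore give
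\[
\|e^{-H_{\tau,0}-g\mcW_\tau}\|_{\mfS^1(\mfh^{(n)})}\leq\Tr_ne^{-A}\leq C\Tr_n e^{-H_{\tau,0}/2}\leq Ce^{C\sqrt\tau}Z_{\tau,0}.
\]
So the entire function $\sum_mg^ma_{\tau,m}(n)$ has trace norm at most $C\tau e^{C\sqrt\tau}$ on $|g|=2$. Apply Cauchy's estimate.
\end{proof}

For the remaining terms, we use the Laplace transforms
\[
\tilde a_{\tau,m}(\zeta)=\frac1\tau\sum_{n\geq0}e^{-\zeta n/\tau}a_{\tau,m}(n),\qquad
\tilde a_m(\zeta)=\int_0^\infty dr\,e^{-\zeta r}a_m(r).
\]
They converge absolutely and are holomorphic for $\re\zeta>0$. This follows from \eqref{crude} and the finiteness of Gaussian moments.

\subsection{Bounds on the propagators}
For $\nu\geq1$ and a function $F$ on $(0,1]\times\T$, put
\[
\|F\|_\nu=\sup_{0<t\leq1}\max\Bigl\{(\nu t)^{1/2}\|\hat F(t,\cdot)\|_{\ell^1},\ (\nu^3t)^{1/4}\|\hat F(t,\cdot)\|_{\ell^2}\Bigr\}.
\]

\begin{lemma}\label{prop}
Let $\re\zeta\geq\nu\geq1$. Then $\|G^\zeta\|_\nu\leq C$. If $\nu\leq\tau$, then $\|G_\tau^\zeta\|_\nu\leq C$. If in addition $|\im\zeta|\leq\pi\tau$, then
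\[
\|G^\zeta_\tau-G^\zeta\|_\nu\leq C(\nu/\tau)^{1/2}.
\]
\end{lemma}

\begin{proof}
Comparing sums with integrals, we see that the function with Fourier coefficients $(k^2+\nu)^{-1}$ has $\|\cdot\|_\nu\leq C$. Likewise, the one with coefficients $\tau^{-1}e^{-tk^2/\tau}$ has $\|\cdot\|_\tau\leq C$. Also $\|F\|_\nu\leq(\nu/\tau)^{1/2}\|F\|_\tau$ for $\nu\leq\tau$.

The first claim now follows from $|\hat G^\zeta|\leq(k^2+\nu)^{-1}$. For $x>0$ we have $(1-e^{-x})^{-1}\leq1+x^{-1}$, so
\begin{equation}\label{Gtau}
|\hat G_\tau^\zeta(t,k)|\leq\hat G_\tau^{\re\zeta}(t,k)\leq\frac1{k^2+\nu}+\frac1\tau e^{-tk^2/\tau}.
\end{equation}
This gives the second claim.

The function $e^{-tx}(1-e^{-x})^{-1}-x^{-1}$ is bounded on $\{\re x>0,\ |\im x|\leq\pi\}$, uniformly in $t\in[0,1]$, since its singularity at $0$ is removable. Hence $|\hat G^\zeta_\tau-\hat G^\zeta|\leq C/\tau$. We use this for $k^2\leq\tau$, and \eqref{Gtau} for $k^2>\tau$, to get
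\[
|\hat G^\zeta_\tau(t,k)-\hat G^\zeta(t,k)|\leq\frac C{k^2+\tau}+\frac1\tau e^{-tk^2/\tau}.
\]
Thus $\|G^\zeta_\tau-G^\zeta\|_\tau\leq C$, and the last claim follows.
\end{proof}

\begin{lemma}\label{char}
For $\re\zeta\geq1$, we have $|\chi(\zeta)|\leq C|\zeta|^{-3}$. If $1\leq\re\zeta\leq\tau$ and $|\im\zeta|\leq\pi\tau$, then
\[
|\chi_\tau(\zeta)-\chi(\zeta)|\leq C\tau^{-1/2}|\zeta|^{-2}.
\]
\end{lemma}

\begin{proof}
Put $\zeta_\tau=\tau(1-e^{-\zeta/\tau})$ and $g_k=\tau^{-1}(e^{\lambda_k/\tau}-1)^{-1}$. Then
\[
\chi_\tau(\zeta)=\prod_k(1+\zeta_\tau g_k)^{-1},\qquad\chi(\zeta)=\prod_k(1+\zeta/\lambda_k)^{-1}.
\]
All factors have modulus at most $1$, because $\re\zeta$ and $\re\zeta_\tau$ are nonnegative. In the stated rectangle, $|\zeta_\tau|\geq c|\zeta|$ and $|\zeta_\tau-\zeta|\leq C|\zeta|^2/\tau$. Also $g_k\geq c$ for $|k|\leq2$. So in each product, the five factors with $|k|\leq2$ are bounded by $C/|\zeta|$. For $\chi$, this holds whenever $\re\zeta\geq1$, which proves the first claim.

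Now exchange the factors one at a time. Each resulting term retains at least four of these five factors. Hence
\[
|\chi_\tau(\zeta)-\chi(\zeta)|\leq\frac C{|\zeta|^{4}}\sum_k\Bigl(|\zeta_\tau-\zeta|\,g_k+|\zeta|\,|g_k-\lambda_k^{-1}|\Bigr).
\]
Since $0\leq\lambda_k^{-1}-g_k\leq\min\{\lambda_k^{-1},\tau^{-1}\}$, the sum is at most $C|\zeta|^2\tau^{-1/2}$.
\end{proof}

\subsection{The graph estimate}
Fix $m\geq0$. To each \emph{vertex} $i\in\{1,\dots,m\}$ we attach a time $t_i\in(0,1)$ and points $q_i,v_i\in\T$. The vertex carries two \emph{sources} and two \emph{sinks}. One source and one sink lie at $(t_i,q_i)$, and the other two lie at $(t_i,q_i+v_i)$. There are also $p$ external sources at $(1,y_1),\dots,(1,y_p)$ and $p$ external sinks at $(1,x_1),\dots,(1,x_p)$. Sources stand for creation operators and sinks for annihilation operators.

A \emph{pairing} $\sigma$ is a bijection from the sources to the sinks, viewed as a set of $2m+p$ directed edges. An edge is \emph{internal}, a \emph{leg}, or \emph{direct} if it has zero, one, or two external ends. A \emph{loop} is an internal edge from a vertex to itself. For an edge $e$ from $(s,y)$ to $(t,x)$, put $t_e=[t-s]$ and $x_e=x-y$. Given functions $(F_e)_{e\in\sigma}$ on $(0,1]\times\T$, let $I_\sigma((F_e))$ be the operator on $\mfh^{\otimes p}$ with kernel
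\[
I_\sigma(x;y)=\int_{\T^m}w^{\otimes m}(dv)\int_{(0,1)^m}dt\int_{\T^m}dq\,\prod_{e\in\sigma}F_e(t_e,x_e).
\]
We write $I_\sigma(F)$ if all $F_e$ equal $F$.

\begin{lemma}\label{graph}
If $\sigma$ has $j$ loops and $\nu\geq1$, then
\[
\|I_\sigma((F_e))\|_{\mfS^1}\leq3^{2m+p}B^m\,\nu^{-\frac58(2m-j)}\prod_{e\in\sigma}\|F_e\|_\nu .
\]
The same bound holds with the trace norm taken inside the integral.
\end{lemma}

\begin{proof}
We may assume that $\|F_e\|_\nu=1$ for all $e$.

\emph{Step 1: the trace norm of the integrand.} Put
\[
k_e=\begin{cases}|F_e(t_e,x_e)|&\text{if $e$ is internal,}\\ \|\hat F_e(t_e,\cdot)\|_{\ell^2}&\text{if $e$ is a leg,}\\ \|\hat F_e(1,\cdot)\|_{\ell^1}&\text{if $e$ is direct.}\end{cases}
\]
In all cases $k_e^2\leq(\nu t_e)^{-1}$. Fix $(t,q,v)$. Permuting the $x$ variables, or the $y$ variables, does not change the trace norm. After such permutations, the integrand is a scalar multiple of a tensor product. The scalar comes from the internal edges. The factors are one convolution operator for each direct edge, and one operator of rank one formed by the legs. Its trace norm is therefore $\prod_ek_e$. It suffices to prove, for each $v$, that
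\begin{equation}\label{goal}
\int dt\,dq\,\prod_ek_e\leq3^{2m+p}\nu^{-\frac58(2m-j)}.
\end{equation}

\emph{Step 2: colouring the edges.} Link two edges if they leave the same vertex, and link them if they enter the same vertex. Each edge has at most one link of each type. The types alternate along any cycle of links, so such a cycle has even length. We can therefore colour the edges with two colours so that linked edges have different colours.

Each vertex then has exactly one incoming and one outgoing edge of each colour. The edges of one colour form directed cycles, and directed paths from an external source to an external sink. We call these cycles and paths \emph{strands}. Each vertex lies on exactly one strand of each colour. The Cauchy--Schwarz inequality, applied to the two colours, gives
\begin{equation}\label{CS}
\int dt\,dq\,\prod_ek_e\leq\prod_{\text{strands }S}Y_S^{1/2},\qquad Y_S=\int\prod_{e\in S}k_e^2 .
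\end{equation}
The last integral is over $(t_i,q_i)$ for the vertices $i$ on $S$.

\emph{Step 3: a single strand.} Let $S$ have $\ell$ edges. It begins and ends at the same time, so $\sum_{e\in S}t_e$ is a positive integer. Some edge $e_0$ thus has $t_{e_0}\geq1/\ell$. Consequently,
\[
\prod_{e\in S}k_e^2\leq\frac\ell\nu\sum_{e_0\in S}\ \prod_{e\in S\setminus\{e_0\}}k_e^2 .
\]
Removing $e_0$ from a cycle leaves a chain. Removing it from a path leaves at most two chains, each with one external end. We integrate over the vertices one at a time, starting from an end that is not external. Each of the $\ell-1$ remaining edges contributes
\[
\int_0^1dt\,\|\hat F_e(t,\cdot)\|_{\ell^2}^2\leq2\nu^{-3/2}.
\]
Hence $Y_S\leq\ell^2\nu^{-1}(2\nu^{-3/2})^{\ell-1}$, and so
\[
Y_S^{1/2}\leq3^\ell\,\nu^{\frac14-\frac34\ell}.
\]
The exponent of $\nu$ is negative for $\ell=1$, and at most $-5\ell/8$ for $\ell\geq2$. There are $2m-j$ edges that leave a vertex and are not loops. All of them lie on strands with $\ell\geq2$. Now \eqref{goal} follows from \eqref{CS}.
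\end{proof}

\begin{lemma}\label{count}
Let $\nu=m+2$ and let $j(\sigma)$ be the number of loops of $\sigma$. Then
\[
\frac1{m!}\sum_\sigma\nu^{-\frac58(2m-j(\sigma))}\leq C^{m+1}\nu^{-m/4}.
\]
\end{lemma}

\begin{proof}
The number of pairings with $j$ loops is at most $\binom{2m}j2^j(2m+p-j)!$. Also
\[
(2m+p-j)!\leq(2m+p)^{2m+p-j}\leq C^{m+1}\nu^{2m-j}.
\]
The sum over $\sigma$ is thus at most $C^{m+1}\sum_j\binom{2m}j2^j\nu^{\frac38(2m-j)}\leq C^{m+1}9^m\nu^{3m/4}$. Finally, $1/m!\leq e^\nu\nu^{-m}$.
\end{proof}

\subsection{Convergence of the explicit terms}
We claim that, for $\re\zeta>1$,
\begin{equation}\label{Wickformula}
\tilde a_{\#,m}(\zeta)=\chi_\#(\zeta)\,\frac{(-1)^m}{2^mm!}\sum_\sigma I_\sigma(G_\#^\zeta).
\end{equation}
By Lemmas \ref{prop} and \ref{graph} with $\nu=1$, and the theorems of Fubini and Morera, the right-hand side is holomorphic. It is therefore enough to consider real $\zeta$. The classical identity is then Wick's theorem.

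In the quantum case, test against an operator $\xi$ with finitely many nonzero Fourier matrix elements. All the operators in the definition of $a_{\tau,m}(n)$ commute with $\mcN_\tau$. The sum over $n$ thus produces a trace over Fock space, with $H^\zeta$ in place of $H_{\tau,0}$. Write
\[
\mcW_\tau=\frac12\int w(dv)\int dq\,\varphi_\tau^*(q)\varphi^*_\tau(q+v)\varphi_\tau(q)\varphi_\tau(q+v),
\]
expand in Fourier modes, and apply Proposition \ref{Wick}. The sums converge absolutely. Indeed, replacing $\hat w$ and the matrix elements of $\xi$ by their moduli makes every term nonnegative in the occupation number basis, and the total is finite by \eqref{crude}. After summing over $\sigma$ and integrating in $q$ and $v$, the result is symmetric in $t_1,\dots,t_m$. We can therefore replace the simplex by the cube and divide by $m!$. This proves \eqref{Wickformula}.

\begin{proposition}\label{explicit}
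There is a constant $C$ such that the following holds with $A_m=C^{m+1}(m+2)^{-m/4}$. For $0\leq r\leq K$ and all $m$, we have $\|a_m(r)\|_{\mfS^1}\leq A_m$. If also $n\leq K\tau$ and $m+2\leq\tau$, then
\[
\|a_{\tau,m}(n)-a_m(r)\|_{\mfS^1}\leq A_m\Bigl(\tau^{-1/2}+\Bigl|\frac n\tau-r\Bigr|\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\nu=m+2$ and $\zeta=\nu+is$. The constant in $A_m$ may grow from line to line. By \eqref{Wickformula} and Lemmas \ref{prop}--\ref{count},
\begin{equation}\label{L1}
\|\tilde a_m(\zeta)\|_{\mfS^1}\leq A_m|\zeta|^{-3}\qquad(s\in\R).
\end{equation}
Suppose that $\nu\leq\tau$, and write
\[
\chi_\tau I_\sigma(G_\tau^\zeta)-\chi I_\sigma(G^\zeta)=(\chi_\tau-\chi)I_\sigma(G_\tau^\zeta)+\chi\bigl(I_\sigma(G_\tau^\zeta)-I_\sigma(G^\zeta)\bigr).
\]
By multilinearity, the last difference is a sum of $2m+p$ terms $I_\sigma((F_e))$. In each, one $F_e$ equals $G_\tau^\zeta-G^\zeta$ and the others equal $G^\zeta_\tau$ or $G^\zeta$. The same four lemmas give
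\begin{equation}\label{L2}
\|\tilde a_{\tau,m}(\zeta)-\tilde a_m(\zeta)\|_{\mfS^1}\leq A_m\tau^{-1/2}|\zeta|^{-2}\qquad(|s|\leq\pi\tau).
\end{equation}
Here we absorbed the factor $(2m+p)\nu^{1/2}$ into $A_m$.

By Fourier inversion,
\[
a_{\tau,m}(n)=\frac1{2\pi}\int_{-\pi\tau}^{\pi\tau}ds\,e^{\zeta n/\tau}\,\tilde a_{\tau,m}(\zeta),\qquad
a_m(r)=\frac1{2\pi}\int_\R ds\,e^{\zeta r}\,\tilde a_m(\zeta).
\]
The second formula holds for every $r$, by \eqref{L1} and because $\Tr(\xi a_m(r))$ is continuous in $r$ by Lemma \ref{cont}(i). Both exponentials are bounded by $e^{\nu K}\leq C^{m+1}$. Their difference is at most $e^{\nu K}|\zeta|\,|n/\tau-r|$. The claims follow by integrating \eqref{L1} and \eqref{L2}. The region $|s|>\pi\tau$ contributes at most $A_m\tau^{-2}$.
\end{proof}

\subsection{Conclusion of the proof}\label{S3end}
\begin{proof}[Proof of Theorem \ref{T_can}]
In \eqref{series}, apply Proposition \ref{explicit} to the terms with $m\leq\tau-2$, noting that $\sum_mA_m<\infty$. By Lemma \ref{tail} and Proposition \ref{explicit}, the other terms contribute at most
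\[
\sum_{m>\tau-2}\bigl(C\tau e^{C\sqrt\tau}2^{-m}+A_m\bigr)\leq C\tau^{-1/2}.
\]
This proves \eqref{can} for trigonometric polynomials $w$, with a constant that depends on $w$ only through $B$.

For general $w$, let $w_N$ be its Fej\'er means. They satisfy Assumption \ref{A_w}, and $\hat w_N\to\hat w$ pointwise. We let $N\to\infty$ in \eqref{can} with $\tau,n,r$ fixed. The classical term converges by Lemma \ref{cont}(ii).

For the quantum term, note that $w_N\to w$ in $H^{-1}(\T)$. Since $H^1(\T)$ is an algebra,
\[
\Bigl|\int|g|^2\,d(w_N-w)\Bigr|\leq C\|w_N-w\|_{H^{-1}}\|g\|_{H^1}^2 .
\]
So the Hamiltonians $H_\tau^N$ defined with $w_N$ satisfy $\pm(H^N_\tau-H_\tau)\leq o(1)(H_{\tau,0}+1)$ on $\mfh^{(n)}$. They are uniformly bounded below and converge to $H_\tau$ in the norm resolvent sense. Hence $T_N=e^{-H_\tau^N/3}$ converges in norm to $T=e^{-H_\tau/3}$. By Lemma \ref{form}, the $T_N$ are bounded in $\mfS^2$. It follows that $T_N^3\to T^3$ in $\mfS^1$, and \eqref{can} holds for $w$.

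The last claim of the theorem follows from $\|\gamma^n_{\tau,p}\|_{\mfS^1}\leq K^p$ and the identity
\begin{equation}\label{normalise}
z(r)\bigl(\gamma^n_{\tau,p}-\gamma^r_p\bigr)=\Gamma_{\tau,p}(n)-\Gamma_p(r)+\bigl(z(r)-\mcZ_\tau(n)\bigr)\gamma^n_{\tau,p}.\qedhere
\end{equation}
\end{proof}

\section{The time-independent problem with a cut-off. Proofs of Theorem \ref{T_trunc} and Corollary \ref{C_eps}}\label{S4}

\begin{proof}[Proof of \eqref{upper}]
With $n_r=\lfloor\tau r\rfloor$, we have for every $p\geq0$
\[
\mcZ_\tau\gamma_{\tau,p}=\int_0^{K+1}dr\,f(n_r/\tau)\,\Gamma_{\tau,p}(n_r),\qquad z\gamma_p=\int_0^{K+1}dr\,f(r)\,\Gamma_p(r).
\]
Apply Theorem \ref{T_can} with $K+1$ in place of $K$, and use $\|\Gamma_p(r)\|_{\mfS^1}\leq C$. The two integrals then differ by at most $C(\tau^{-1/2}+d_\tau(f))$. The case $p=0$ bounds $\mcZ_\tau-z$. For $p\geq1$, we normalise as in \eqref{normalise}, using $z\geq c$.
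\end{proof}

\begin{proof}[Proof of \eqref{lower}]
We compare the mass at high frequencies. For large $\tau$, \eqref{upper} gives $\mcZ_\tau\geq c$. By Jensen's inequality and Lemma \ref{form},
\[
e^{\rho_\tau(H_\tau)/3}\leq\rho_\tau(e^{H_\tau/3})\leq\frac{C\Tr e^{-H_{\tau,0}/2}}{Z_{\tau,0}\mcZ_\tau}\leq Ce^{C\sqrt\tau}.
\]
Using Lemma \ref{form} again, we get $\rho_\tau(H_{\tau,0})\leq C\sqrt\tau$.

Let $\xi=\frac1p\sum_{i=1}^p(1-\Pi_L)_i$, so that $\|\xi\|\leq1$. By \eqref{lift}, $\Theta_\tau(\xi)\leq K^{p-1}L^{-2}H_{\tau,0}$ for $n\leq K\tau$. Hence
\[
\Tr(\xi\gamma_{\tau,p})\leq C\sqrt\tau\,L^{-2}.
\]

Classically, $\Theta(\xi)=\mcN^{p-1}\sum_{|k|>L}|\omega_k|^2/\lambda_k$. The variable $L\sum_{|k|>L}|\omega_k|^2/\lambda_k$ has mean tending to $1/(2\pi^2)$ and variance $O(1/L)$. It therefore converges to $1/(2\pi^2)$ in $L^2(\mu)$. The function $z^{-1}\mcN^{p-1}e^{-\mcW}f(\mcN)$ is bounded in $L^2(\mu)$ and has integral at least $c$, uniformly in $w$. So $\Tr(\xi\gamma_p)\geq c/L$ for large $L$. We conclude that
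\[
\|\gamma_{\tau,p}-\gamma_p\|_{\mfS^1}\geq cL^{-1}-C\sqrt\tau\,L^{-2}.
\]
Take $L=\lceil A\sqrt\tau\rceil$ with $A$ a large constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_eps}]
The potentials $w^\eps$ and $-\delta$ satisfy Assumption \ref{A_w} with $B=\|U\|_{L^1}$. By \eqref{upper}, it remains to compare the two classical problems. Since $\int w^\eps=-1$,
\[
\mcW^\eps-\mcW=-\frac14\int dy\,w^\eps(y)\,\bigl\||\varphi|^2-|\varphi(\cdot+y)|^2\bigr\|^2 .
\]
Hence $|\mcW^\eps-\mcW|\leq\|\varphi\|_{L^\infty}^2\int dy\,|w^\eps(y)|\,D_y$, where
\[
D_y=\|\varphi-\varphi(\cdot+y)\|^2=\sum_k|1-e^{2\pi iky}|^2|\omega_k|^2/\lambda_k .
\]
The triangle inequality gives $\|D_y\|_{L^2(\mu)}\leq C|y|$. By \eqref{Wbound}, Lemma \ref{exp} and the Cauchy--Schwarz inequality,
\[
\int|e^{-\mcW^\eps}-e^{-\mcW}|\,f(\mcN)\,d\mu\leq C\eps .
\]
Since $z\geq c$ and $\mcN\leq K$ where $f(\mcN)\neq0$, we get $|z^\eps-z|+\|\gamma^\eps_p-\gamma_p\|_{\mfS^1}\leq C\eps$.
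\end{proof}

\section{The time-dependent problem. Proof of Theorem \ref{T_dyn}}\label{S5}

Until the last step of this section, we fix $r>0$ and $n=n_\tau$ with $n/\tau\to r$. We work on $\mfh^{(n)}$, put $K=r+1$, and abbreviate $\rho=\rho^r$ and $\rho_\tau=\rho_\tau^n$. By Theorem \ref{T_can} and Lemma \ref{cont}(ii), $\mcZ_\tau(n)\to z(r)$. We take $\tau$ so large that $n\geq2$, $r/2\leq n/\tau\leq K$ and $\mcZ_\tau(n)\geq z(r)/2$.

Let $\mcP$ be the algebra of finite sums $X=\sum_p\Theta(\xi_p)$, with $\xi_p$ bounded on $\mfh^{(p)}$. The function $X$ on $\mfh$ determines the $\xi_p$, so we can put $Q_\tau(X)=\sum_p\Theta_\tau(\xi_p)$. By \eqref{lift}, this operator is bounded uniformly in $\tau$. Wick's product formula (see \cite[Section 2]{AN}) states that
\[
Q_\tau(X)Q_\tau(Y)=\sum_{j\geq0}\frac1{j!\,\tau^j}\,Q_\tau\bigl(\partial_\varphi^jX\cdot\partial_{\overline\varphi}^jY\bigr).
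\]
The sum is finite and its symbols lie in $\mcP$. With $\{X,Y\}=i(\partial_\varphi X\cdot\partial_{\overline\varphi}Y-\partial_\varphi Y\cdot\partial_{\overline\varphi}X)$, we obtain
\begin{equation}\label{product}
\|Q_\tau(X)Q_\tau(Y)-Q_\tau(XY)\|+\bigl\|i\tau[Q_\tau(X),Q_\tau(Y)]-Q_\tau(\{X,Y\})\bigr\|\leq C/\tau .
\end{equation}
Theorem \ref{T_can} and Lemma \ref{cont}(ii) give
\begin{equation}\label{static}
\rho_\tau(Q_\tau(X))\to\rho(X)\qquad(X\in\mcP).
\end{equation}

Let $\mcP_0$ consist of those $X\in\mcP$ with $X=X\circ\Pi_L$ for some finite $L$. These are exactly the polynomials in finitely many $\hat\varphi(k)$ and $\overline{\hat\varphi(k)}$ that are invariant under $\varphi\mapsto e^{i\theta}\varphi$. For a $C^1$ function $X$ of $\Pi_L\varphi$, the classical generator is
\[
\mcL X(\varphi)=dX(\Pi_L\varphi)[\Pi_Lb(\varphi)].
\]
Put $\|X\|_\rho=\rho(|X|^2)^{1/2}$. On $\{\mcN=r\}$ we have
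\begin{equation}\label{bL}
\|\Pi_Lb(\varphi)\|\leq\sqrt r\,\bigl(\lambda_L+B\|\varphi\|_{L^\infty}^2\bigr),
\end{equation}
so $\|\mcL X\|_\rho<\infty$.

\subsection{The classical setting}
\begin{proposition}\label{core}
Let $X\in\mcP$, $t\in\R$ and $\eta>0$. There is a polynomial $s\mapsto X_s$ with coefficients in $\mcP_0$ such that
\[
\|X_0-X\|_\rho\leq\eta,\qquad\|X_t-X\circ S_t\|_\rho\leq\eta,\qquad\sup_{|s|\leq|t|}\|\partial_sX_s-\mcL X_s\|_\rho\leq\eta .
\]
\end{proposition}

\begin{proof}
Let $T=|t|+1$ and $F^L_s(\varphi)=X(S_s^L\Pi_L\varphi)$. By Lemma \ref{flow} and bounded convergence, $F_0^L\to X$ and $F^L_t\to X\circ S_t$ in $\|\cdot\|_\rho$. We first show that
\begin{equation}\label{transport}
\lim_{L\to\infty}\sup_{|s|\leq T}\|\partial_sF^L_s-\mcL F^L_s\|_\rho=0 .
\end{equation}

\emph{Step 1: exponential moments along the flow.} Let $\mcW_L=\mcW\circ\Pi_L$. By Liouville's theorem and conservation of energy, the map $\varphi\mapsto S^L_s\Pi_L\varphi+(1-\Pi_L)\varphi$ preserves the $\sigma$-finite measure $e^{-\mcW_L}\mu$. It also preserves $\mcN$. So the integral of a bounded continuous function on $\mfh$ against $e^{-\mcW_L}\mu_{r'}$ is unchanged by this map for almost every $r'$. By Lemma \ref{cont}(i), this holds for every $r'$. Thus $e^{-\mcW_L}\mu_r$ is invariant.

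Put $V_L=\int_{-T}^Tds\,\|S_s^L\Pi_L\varphi\|_{L^\infty}^2$. For $a>0$, Jensen's inequality and invariance give
\[
\int e^{aV_L}e^{-\mcW_L}d\mu_r\leq\int e^{2Ta\|\Pi_L\varphi\|^2_{L^\infty}}e^{-\mcW_L}d\mu_r .
\]
By \eqref{Wbound} and Lemma \ref{exp}, this is bounded in $L$, and so is $\int e^{\mcW_L-2\mcW}d\mu_r$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{VL}
\sup_L\rho(e^{aV_L})<\infty\qquad\text{for all }a>0 .
\end{equation}

\emph{Step 2: the transport equation.} The derivative of $v\mapsto(w*|v|^2)v$ has norm at most $3B\|v\|_{L^\infty}^2$ on $\mfh$. The linear flow is unitary. By Gr\"onwall's inequality, $\|dF_s^L(\Pi_L\varphi)\|\leq Ce^{3BV_L}$ for $|s|\leq T$. The group property gives $\partial_sF^L_s(\varphi)=dF_s^L(\Pi_L\varphi)[\Pi_Lb(\Pi_L\varphi)]$. The linear terms cancel in $\Pi_Lb(\varphi)-\Pi_Lb(\Pi_L\varphi)$, so
\[
|\partial_sF_s^L-\mcL F_s^L|\leq Ce^{3BV_L}\bigl(\|\varphi\|^2_{L^\infty}+\|\Pi_L\varphi\|_{L^\infty}^2\bigr)\|\varphi-\Pi_L\varphi\| .
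\]
The last factor is bounded and tends to zero pointwise. H\"older's inequality, \eqref{VL} and Lemma \ref{exp} now give \eqref{transport}.

\emph{Step 3: polynomials.} Fix a large $L$. The function $(s,v)\mapsto F^L_s(v)$ is smooth on $\R\times\mfh_L$. Approximate it, together with its first derivatives, uniformly on $[-T,T]\times\{\|v\|^2\leq r\}$ by a polynomial in $(s,v,\overline v)$. Since $F_s^L$ is invariant under $v\mapsto e^{i\theta}v$, we may average the polynomial over $\theta$. Its coefficients then lie in $\mcP_0$. By \eqref{bL}, a sufficiently close approximation has the three required properties.
\end{proof}

\subsection{A moment bound for the quantum state}
Let $(\psi_j)$ be an orthonormal eigenbasis of $H_\tau$ on $\mfh^{(n)}$, with eigenvalues $E_j$. Put
\[
\varrho_j=\frac{e^{-E_j}}{\Tr_ne^{-H_\tau}},\qquad\Omega=\sum_j\sqrt{\varrho_j}\,|\psi_j\rangle\langle\psi_j| ,
\]
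so that $\rho_\tau(A)=\Tr(\Omega A\Omega)$. With $N_k=\varphi_\tau^*(u_k)\varphi_\tau(u_k)$, define
\[
\Lambda=1+\frac1\tau\sum_{i=1}^nh_i^{3/8}=1+\sum_k\lambda_k^{3/8}N_k .
\]

\begin{lemma}\label{moment}
We have $\rho_\tau(\Lambda^2)\leq C$.
\end{lemma}

\begin{proof}
The operators $N_k$ commute. Put
\[
\mcY=\sum_{k\neq0}\lambda_kN_k\,\one_{\{\lambda_kN_k>\lambda_k^{1/16}\}},\qquad\text{so that}\quad0\leq\mcY\leq H_{\tau,0}.
\]
The zero mode contributes at most $\kappa^{3/8}K$ to $\Lambda$. The modes where the indicator vanishes contribute at most $\sum_k\lambda_k^{-9/16}<\infty$. By the Cauchy--Schwarz inequality, the other modes contribute at most $(K\mcY)^{1/2}$. Hence $\Lambda^2\leq C(1+\mcY)$.

Let $\E_0$ be the expectation in the state $e^{-H_{\tau,0}}/Z_{\tau,0}$ on Fock space. There the $\tau N_k$ are independent geometric variables, and $\E_0e^{\lambda_kN_k/2}=1+e^{-\lambda_k/2\tau}\leq2$. Therefore
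\[
\E_0e^{\mcY/4}\leq\prod_{k\neq0}\bigl(1+2e^{-\lambda_k^{1/16}/4}\bigr)\leq C .
\]
The variable $N_0$ takes each value with probability at most $1-e^{-\kappa/\tau}\leq\kappa/\tau$. Conditioning on the other modes, we get
\begin{equation}\label{freeY}
\frac{\tau\Tr_ne^{-H_{\tau,0}+\mcY/4}}{Z_{\tau,0}}\leq\kappa\,\E_0e^{\mcY/4}\leq C .
\end{equation}

The Peierls--Bogoliubov inequality states that
\[
\rho_\tau(H_\tau-H')\leq\log\frac{\Tr_ne^{-H'}}{\Tr_ne^{-H_\tau}}.
\]
We apply it to $H'=H_{\tau,0}-\mcY/4$ and to $H'=H_{\tau,0}+2\mcW_\tau$, which have the same form domain as $H_\tau$. Recall that $\mcZ_\tau(n)\geq c$. The first right-hand side is bounded by \eqref{freeY}. The second is bounded by Theorem \ref{T_can} for the interaction $2w_\tau$. Adding the two inequalities gives $\rho_\tau(\mcY)\leq C$.
\end{proof}

Let $R$ be a sesquilinear form on $H^1(\T^n)\cap\mfh^{(n)}$ with $|R(\psi',\psi)|\leq\alpha\|\Lambda\psi'\|\,\|\Lambda\psi\|$. Write $\Omega R\Omega$ for the operator with matrix elements $\sqrt{\varrho_i\varrho_j}\,R(\psi_i,\psi_j)$, and put
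\[
\|R\|_*=\|\Omega R\Omega\|_{\mfS^1}.
\]
We have $\Omega R\Omega=(\Lambda\Omega)^*R'(\Lambda\Omega)$ with $\|R'\|\leq\alpha$. Lemma \ref{moment} therefore gives
\begin{equation}\label{star1}
\|R\|_*\leq C\alpha .
\end{equation}
For $X\in\mcP$, \eqref{product} and \eqref{static} give
\begin{equation}\label{star2}
\|Q_\tau(X)\|_*\leq\|Q_\tau(X)\Omega\|_{\mfS^2}\longrightarrow\|X\|_\rho .
\end{equation}

\subsection{The quantum generator}
Let $X\in\mcP_0$ and $A=Q_\tau(X)$. Each monomial $A'$ in $A$ shifts finitely many occupation numbers by fixed amounts. Hence $[\Lambda,A']$ and $[H_{\tau,0},A']$ are constant multiples of $\tau^{-1}A'$. It follows that $A$ and $A^*$ are bounded on the form domain of $H_\tau$, and that
\begin{equation}\label{LambdaA}
\|\Lambda A\psi\|\leq C\|\Lambda\psi\| .
\end{equation}
So we can define $\mcL_\tau A=i\tau[H_\tau,A]$ as the form
\[
(\mcL_\tau A)(\psi',\psi)=i\tau\bigl(H_\tau(\psi',A\psi)-H_\tau(A^*\psi',\psi)\bigr).
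\]

\begin{lemma}\label{generator}
Let $X\in\mcP_0$. Then
\begin{equation}\label{genbound}
|(\mcL_\tau Q_\tau(X))(\psi',\psi)|\leq C\|\Lambda\psi'\|\,\|\Lambda\psi\| .
\end{equation}
For every $Y\in\mcP$,
\begin{equation}\label{genconv}
\limsup_{\tau\to\infty}\|\mcL_\tau Q_\tau(X)-Q_\tau(Y)\|_*\leq\|\mcL X-Y\|_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $X=X\circ\Pi_L$ and $M>L$. Split $w_\tau=\Pi_Mw_\tau+v$, so that $|\hat v(q)|\leq B\one_{\{|q|>M\}}$. Accordingly, write $\mcL_\tau Q_\tau(X)=R_{\leq M}+R_{>M}$, with the kinetic term included in $R_{\leq M}$.

\emph{Low frequencies.} Let $\mcL^M$ be the classical generator with interaction $\Pi_Mw$. In the commutator with $Q_\tau(X)$, we may replace $h$ by the bounded operator $\Pi_Lh$. The interaction given by $\Pi_Mw_\tau$ is a finite linear combination of quantisations of fixed elements of $\mcP$, with convergent coefficients. Thus $\mcL^MX\in\mcP$, and \eqref{product} gives
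\begin{equation}\label{low}
\|R_{\leq M}-Q_\tau(\mcL^MX)\|\to0\qquad(\tau\to\infty).
\end{equation}
Moreover, $|\mcL^MX-\mcL X|\leq C\|\varphi\|_{L^\infty}\|(1-\Pi_M)|\varphi|^2\|$. By dominated convergence, $\|\mcL^MX-\mcL X\|_\rho\to0$ as $M\to\infty$.

\emph{High frequencies.} We claim that
\begin{equation}\label{high}
|R_{>M}(\psi',\psi)|\leq C(M-L)^{-1/8}\|\Lambda\psi'\|\,\|\Lambda\psi\| ,
\end{equation}
with $C$ independent of $M$. By density, we may take $\psi,\psi'$ to be symmetric trigonometric polynomials.

Take Fourier coefficients in $(x_1,x_2)$, with values in $L^2(\T^{n-2})$. The coefficient of $v(x_1-x_2)\psi$ at $(k,l)$ is $\sum_q\hat v(q)\hat\psi(k-q,l+q)$. Its squared norm is at most
\[
B^2\Bigl(\sum_{|q|>M}(\lambda_{k-q}\lambda_{l+q})^{-3/8}\Bigr)\sum_q(\lambda_{k-q}\lambda_{l+q})^{3/8}\|\hat\psi(k-q,l+q)\|^2 .
\]
For $|k|\leq L$ and every $l$, the sum in brackets is at most
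\[
\Bigl(\sum_{|q|>M-L}\lambda_q^{-3/4}\Bigr)^{1/2}\Bigl(\sum_q\lambda_q^{-3/4}\Bigr)^{1/2}\leq C(M-L)^{-1/4}.
\]
Summing over $l\in\Z$ and $|k|\leq L$, we get
\begin{equation}\label{twobody}
\begin{aligned}
\|(\Pi_L)_1\,v(x_1-x_2)\psi\|^2&\leq C(M-L)^{-1/4}\langle\psi,h_1^{3/8}h_2^{3/8}\psi\rangle\\
&\leq C(M-L)^{-1/4}\|\Lambda\psi\|^2 .
\end{aligned}
\end{equation}
In the last step we used symmetry, which gives $n(n-1)\langle\psi,h_1^{3/8}h_2^{3/8}\psi\rangle\leq\tau^2\|\Lambda\psi\|^2$.

By linearity, it suffices to prove \eqref{high} for $X=\Theta(\xi)$ with $\xi=\Pi_L^{\otimes p}\xi\Pi_L^{\otimes p}$. By \eqref{lift},
\[
R_{>M}=\frac{i\,p!}{\tau^{p+1}}\sum_{|J|=p}\ \sum_{j<j'}[v(x_j-x_{j'}),\xi_J].
\]
A term vanishes unless $j$ or $j'$ lies in $J$. There are at most $\binom np pn\leq C\tau^{p+1}$ such terms. If $j\in J$, then $\xi_J=(\Pi_L)_j\xi_J(\Pi_L)_j$, so \eqref{twobody} applies to both halves of the commutator. The case $j'\in J$ is the same. Since $\Lambda\geq1$, this proves \eqref{high}.

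Taking $M=L+1$ gives \eqref{genbound}. By \eqref{star1}, \eqref{star2}, \eqref{low} and \eqref{high}, the left-hand side of \eqref{genconv} is at most $\|\mcL^MX-Y\|_\rho+C(M-L)^{-1/8}$. Let $M\to\infty$.
\end{proof}

\begin{lemma}\label{commute}
For $X\in\mcP$ and $t\in\R$, we have $\|[\Psi^t_\tau Q_\tau(X),\Omega]\|_{\mfS^2}\to0$.
\end{lemma}

\begin{proof}
Since $\Omega$ commutes with $H_\tau$, we may take $t=0$. By \eqref{star2} for $X$ and $\overline X$, the limit superior is at most $2\|X\|_\rho$. Also $\|X-X\circ\Pi_L\|_\rho\to0$ as $L\to\infty$. So it suffices to treat real $X\in\mcP_0$.

Let $A=Q_\tau(X)$ and $A_{jk}=\langle\psi_j,A\psi_k\rangle$. We use $(\sqrt x-\sqrt y)^2\leq\frac14(x-y)(\log x-\log y)$ to get
\begin{align*}
\|[A,\Omega]\|_{\mfS^2}^2&=\sum_{j,k}|A_{jk}|^2(\sqrt{\varrho_j}-\sqrt{\varrho_k})^2
\leq\frac12\sum_{j,k}\varrho_k|A_{jk}|^2(E_j-E_k)\\
&=\frac1{2i\tau}\sum_k\varrho_k\,(\mcL_\tau A)(A\psi_k,\psi_k).
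\end{align*}
The sums converge absolutely, since $A$ is bounded on the form domain. By \eqref{genbound}, \eqref{LambdaA} and Lemma \ref{moment}, the last expression is at most $C/\tau$.
\end{proof}

\begin{lemma}\label{egorov}
Let $X\in\mcP$, $t\in\R$ and $\eta>0$. There is $X'\in\mcP_0$ such that
\[
\|X'-X\circ S_t\|_\rho\leq\eta,\qquad\limsup_{\tau\to\infty}\|\Psi^t_\tau Q_\tau(X)-Q_\tau(X')\|_*\leq(1+|t|)\eta .
\]
\end{lemma}

\begin{proof}
Take $X_s$ from Proposition \ref{core}. Put $X'=X_t$ and $R_s=Q_\tau(\partial_sX_s)-\mcL_\tau Q_\tau(X_s)$. Differentiate the matrix elements of $\Psi_\tau^{t-s}Q_\tau(X_s)$ in the basis $(\psi_j)$ with respect to $s$. This gives
\[
\Omega\bigl(Q_\tau(X_t)-\Psi^t_\tau Q_\tau(X_0)\bigr)\Omega=\int_0^tds\,\Psi_\tau^{t-s}(\Omega R_s\Omega).
\]
The map $\Psi_\tau^t$ preserves the trace norm and fixes $\Omega$. Hence
\[
\|\Psi^t_\tau Q_\tau(X)-Q_\tau(X')\|_*\leq\|Q_\tau(X-X_0)\|_*+\Bigl|\int_0^tds\,\|R_s\|_*\Bigr| .
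\]
Since $X_s$ is a polynomial in $s$, \eqref{genbound} and \eqref{star1} bound the integrand uniformly in $\tau$ and $|s|\leq|t|$. By \eqref{genconv}, its limit superior is at most $\eta$ for each such $s$. The claim follows from Fatou's lemma and \eqref{star2}.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{T_dyn}]
We start with the canonical ensemble. Let $X_i=\Theta(\xi^i)$, $A_i=\Psi_\tau^{t_i}Q_\tau(X_i)$ and $F_i=X_i\circ S_{t_i}$. The $A_i$ are bounded uniformly in $\tau$, and the $F_i$ are bounded on $\{\mcN=r\}$. We show by induction on $m$ that
\begin{equation}\label{induction}
\rho_\tau\bigl(A_1\cdots A_mQ_\tau(Y)\bigr)\to\rho(F_1\cdots F_mY)\qquad\text{for all }Y\in\mcP .
\end{equation}
The case $m=0$ is \eqref{static}.

For the inductive step, let $\eta>0$ and take $X'$ from Lemma \ref{egorov}, applied to $X_m$ and $t_m$. Put
\[
A=A_1\cdots A_{m-1},\qquad D=A_m-Q_\tau(X'),\qquad A'=Q_\tau(Y).
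\]
By Lemma \ref{commute} and the Leibniz rule, $[A,\Omega]$ and $[A',\Omega]$ tend to zero in $\mfS^2$. For fixed $\eta$, the operator $D$ is bounded uniformly in $\tau$. Therefore
\[
\rho_\tau(ADA')=\Tr(\Omega ADA'\Omega)=\Tr(A\,\Omega D\Omega\,A')+o(1).
\]
The last trace is at most $\|A\|\,\|A'\|\,\|D\|_*$ in modulus. So $\limsup_\tau|\rho_\tau(ADA')|\leq C\eta$, with $C$ independent of $\eta$ and $X'$.

By \eqref{product} and the induction hypothesis for $X'Y$,
\[
\rho_\tau\bigl(A\,Q_\tau(X')Q_\tau(Y)\bigr)\to\rho(F_1\cdots F_{m-1}X'Y).
\]
This limit is within $C\eta$ of $\rho(F_1\cdots F_mY)$. Letting $\eta\to0$ proves \eqref{induction}. The case $Y=1$ is the claim for the canonical ensemble.

Finally, let $\rho_\tau$ and $\rho$ again denote the truncated states, and let $K$ be as in Assumption \ref{A_f}. With $n_r=\lfloor\tau r\rfloor$,
\[
\mcZ_\tau\,\rho_\tau(A_1\cdots A_m)=\int_0^{K+1}dr\,f(n_r/\tau)\,\mcZ_\tau(n_r)\,\rho_\tau^{n_r}(A_1\cdots A_m).
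\]
The integrand is uniformly bounded, by Theorem \ref{T_can} and \eqref{lift}. At each continuity point $r>0$ of $f$, it converges to $f(r)z(r)\rho^r(F_1\cdots F_m)$. The integral therefore converges to $z\rho(F_1\cdots F_m)$. The case $m=0$ gives $\mcZ_\tau\to z>0$, and the theorem follows.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{exp} and \ref{flow}}\label{App}

\begin{proof}[Proof of Lemma \ref{exp}]
For $R\geq1$, put $g=\Pi_L(1-\Pi_R)\varphi$. On $\{\mcN\leq K\}$, the Cauchy--Schwarz inequality and the Sobolev embedding give
\[
\|\Pi_L\varphi\|_{L^\infty}\leq\sqrt{(2R+1)K}+C\|h^{3/16}g\|_{L^4}.
\]
The function $g$ depends only on $\varphi_\perp$. By \eqref{mu_r}, the distribution of $\varphi_\perp$ under $\mu_r$ is at most $\kappa$ times its distribution under $\mu$.

Under $\mu$, each value $h^{3/16}g(x)$ is a complex Gaussian with variance at most $\beta_R=\sum_{|k|>R}\lambda_k^{-5/8}$. Hence
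\[
\E_\mu\|h^{3/16}g\|_{L^4}^{2j}\leq2\,j!\,\beta_R^j\qquad(j\geq0).
\]
For $j\geq2$ this follows from $\|\cdot\|_{L^4}\leq\|\cdot\|_{L^{2j}}$, and the case $j=1$ follows from the case $j=2$. Expanding the exponential, we obtain
\[
\int e^{a\|\Pi_L\varphi\|^2_{L^\infty}}d\mu_r\leq2\kappa\,e^{2a(2R+1)K}\sum_{j\geq0}(Ca\beta_R)^j .
\]
Since $\beta_R\to0$, the series converges for large $R$. The bound does not depend on $L$ or $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
Let $I=[-T_0,T_0]$ with $T_0\leq1$. We use two standard consequences of the embedding $X^{0,3/8}\subset L^4$ of \cite[Proposition 2.6]{Bou93}:
\begin{align*}
\|e^{-ith}\varphi\|_{L^4(I\times\T)}&\leq CT_0^{1/8}\|\varphi\|,\\
\Bigl\|\int_0^tds\,e^{-i(t-s)h}F(s)\Bigr\|_{C(I;\mfh)\cap L^4(I\times\T)}&\leq C\|F\|_{L^{4/3}(I\times\T)}.
\end{align*}
By the inequalities of Young and H\"older, $\|(w*(v_1\overline{v}_2))v_3\|_{L^{4/3}}\leq B\prod_i\|v_i\|_{L^4}$. By the theorem of M.~Riesz, the $\Pi_L$ are uniformly bounded on $L^{4/3}$ and converge strongly to the identity.

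Consider the Duhamel maps for $\dot v=\Pi_Lb(v)$, with $L\leq\infty$ and data of norm at most $\|\varphi\|$. For small $T_0=T_0(B,\|\varphi\|)$, they are all $\frac12$-contractions of the same small ball in $L^4(I\times\T)$. This gives local existence. It also gives uniqueness, since any solution has small $L^4$ norm on short intervals.

If the data converge in $\mfh$ as $L\to\infty$, then the maps converge pointwise. Their fixed points therefore converge in $L^4$, and hence in $C(I;\mfh)$. The Galerkin flows conserve the mass, so the limit does too. We can thus repeat the argument with the same $T_0$ and reach any time.
\end{proof}

\end{document}
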